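\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}
\title[Bonnet--Myers type theorems for $\sigma_{n/2}$-curvature]{Bonnet--Myers type theorems for $\sigma_{n/2}$-curvature and the Ricci determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be a complete Riemannian manifold and let $r$ be the distance to a point. First, if $n=2k\ge4$, the Schouten tensor lies in the cone $\Gamma_k$, and $\sigma_k\geq c(1+r)^{-2}$ for some $c>0$, then $M^n$ is compact. Second, the same conclusion holds in every dimension if $\Ric_g\geq0$ and $\det\Ric_g\geq c(1+r)^{-2}$. Third, if $5\leq n\leq 8$, $\Ric_g\geq0$ and $Q_g\geq1$, then balls of radius $s$ have volume at most $C(n)s^{n-3}$. The three exponents are optimal, and the last statement fails for $n\geq9$.
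\end{abstract}
\maketitle

\section{Introduction}

On a Riemannian manifold $(M^n,g)$ with $n\geq3$, the Schouten tensor is
\begin{equation*}
A_g=\frac1{n-2}\left(\Ric_g-\frac{R_g}{2(n-1)}g\right),
\end{equation*}
and the $\sigma_k$-curvature $\sigma_k(A_g)$ is the $k$-th elementary symmetric function of its eigenvalues. One writes $A_g\in\Gamma_k$ when $\sigma_1(A_g),\dots,\sigma_k(A_g)$ are positive everywhere. Since the work of Viaclovsky \cite{V}, these curvatures have been the main examples of fully nonlinear equations in conformal geometry.

Their geometric strength depends on the position of $k$ relative to $n/2$. Chang, Gursky and Yang \cite{CGY} observed that $A_g\in\Gamma_2$ implies $\Ric_g>0$ in dimension four. Guan, Viaclovsky and Wang \cite{GVW} proved in all dimensions that $A_g\in\Gamma_k$, $k\geq2$, implies
\begin{equation}\label{eq:GVW}
\Ric_g\geq\frac{2k-n}{2n(k-1)}R_g\,g.
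\end{equation}

Suppose now that $g$ is complete and
\begin{equation}\label{eq:basic}
A_g\in\Gamma_k,\qquad \sigma_k(A_g)\geq c>0.
\end{equation}
By Maclaurin's inequality, $R_g$ has a positive lower bound. If $k>n/2$, then \eqref{eq:GVW} and the Bonnet--Myers theorem \cite{Myers} show that $M^n$ is compact. If $k<n/2$, the cylinder $\mr\times\ms^{n-1}$ satisfies \eqref{eq:basic}. One case remains: {\bf does \eqref{eq:basic} force compactness when $k=n/2$?}

In this case the right-hand side of \eqref{eq:GVW} vanishes. What survives is a lower bound for $\Ric_g$ of order $R_g^{1-k}$, which degenerates where the scalar curvature is large. There is also no diameter bound; see Example \ref{ex:long}.

Complete conformal metrics on domains of the sphere with Schouten tensor in these cones were studied by Chang, Hang and Yang \cite{CHY} and by Gonz\'alez \cite{Gon}. Without conformal flatness, the closest result we know is due to Jiang, Li and Wang \cite{JLW}: a complete four-manifold with $R_g\geq0$ and $Q_g\geq c>0$ is compact. In that dimension $Q_g=-\frac16\Delta_gR_g+4\sigma_2(A_g)$. Their proof uses the resulting differential inequality for $R_g$, which \eqref{eq:basic} does not supply.

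All manifolds below are smooth, connected and without boundary. We fix $o\in M^n$ and write $r=d(o,\cdot)$. Our first theorem answers the question in every even dimension, and it allows the lower bound to decay.

\begin{theorem}\label{thm:sigma}
Let $(M^n,g)$ be complete, with $n=2k\geq4$. Suppose that
\begin{equation*}
A_g\in\Gamma_k\quad\text{and}\quad\sigma_k(A_g)\geq\frac{c}{(1+r)^2}
\end{equation*}
for some constant $c>0$. Then $M^n$ is compact.
\end{theorem}

The same argument shows that, in the compactness assertion of Bonnet and Myers, the least Ricci eigenvalue can be replaced by the product of all the eigenvalues, which we denote by $\det\Ric_g$.

\begin{theorem}\label{thm:det}
Let $(M^n,g)$ be complete, with $n\geq2$. Suppose that
\begin{equation*}
\Ric_g\geq0\quad\text{and}\quad\det\Ric_g\geq\frac{c}{(1+r)^2}
\end{equation*}
for some constant $c>0$. Then $M^n$ is compact. If moreover $\det\Ric_g\geq1$, then $\Vol(M^n,g)\leq C(n)$.
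\end{theorem}

\begin{remark}
Both theorems become false if the exponent $2$ is increased; see Example \ref{ex:decay}. The constant $c$ may be arbitrarily small. By contrast, the classical criterion $\Ric_g\geq cr^{-2}g$ near infinity requires $c>(n-1)/4$; see \cite{Calabi,CGT}.
\end{remark}

Our method also applies to Branson's $Q$-curvature
\begin{equation}\label{eq:Q}
\begin{gathered}
Q_g=-\frac{\Delta_gR_g}{2(n-1)}-\frac{2}{(n-2)^2}\left(|\Ric_g|^2-\kappa_nR_g^2\right),\\
\kappa_n=\frac{n^3-4n^2+16n-16}{16(n-1)^2}.
\end{gathered}
\end{equation}
For $n\geq5$, positive lower bounds on $Q_g$ and $R_g$ do not imply compactness, and Li \cite{Li} asks how far $Q$-curvature restricts the topology in these dimensions. We treat only the case $\Ric_g\geq0$. There the benchmark is the volume bound $Cs^{n-2}$ predicted by Gromov \cite{Gromov} for $R_g\geq1$. Up to dimension eight, $Q$-curvature removes one more dimension. Write $V(x,s)=\Vol B(x,s)$.

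\begin{theorem}\label{thm:Q}
Let $(M^n,g)$ be complete, with $5\leq n\leq8$. If $\Ric_g\geq0$ and $Q_g\geq1$, then
\begin{equation*}
V(x,s)\leq C(n)s^{n-3}\qquad\text{for all }x\in M^n,\ s>0.
\end{equation*}
\end{theorem}

\begin{remark}
One has $\kappa_n>1/3$ for $n\geq5$ and $\kappa_n>1/2$ for $n\geq9$. Hence $\ms^3\times\mr^{n-3}$ has positive constant $Q$-curvature for $n\geq5$, and so does $\ms^2\times\mr^{n-2}$ for $n\geq9$. Neither the exponent nor the restriction $n\le 8$ can be improved.
\end{remark}

Applying Theorem \ref{thm:Q} to the universal cover and counting orbit points as Milnor did in \cite{Milnor}, we obtain a topological consequence.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:Q}, every finitely generated subgroup of $\pi_1(M^n)$ has polynomial growth of degree at most $n-3$.
\end{corollary}

The proofs use the entropy and the Fisher information of the heat kernel, regarded as functions of the base point. This point of view appears in Bamler's work on Ricci flow \cite{Bamler}, and the combination that we use is modeled on the entropies of Perelman \cite{Perelman} and Ni \cite{Ni}. We also recall that the Fisher tensor was used in preprints of 2026 on Gromov's conjecture, by Ge, Li and Li and by Antonelli. We have not been able to consult them and use none of their results, but we claim no priority for this device.

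The paper is arranged as follows. Section \ref{sec:key} contains an algebraic lemma on $\Gamma_{n/2}$ and the evolution inequality for the Fisher tensor. In Section \ref{sec:volume} we bound the volume of a ball by a logarithmic average of the Ricci determinant (Proposition \ref{prop:volume}). In Section \ref{sec:least} we estimate the least Ricci eigenvalue on an open manifold and deduce an obstruction at infinity (Proposition \ref{prop:infinity}). The three theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:further} gives the examples.

\section{Key lemmas}\label{sec:key}

Throughout, $\lambda_1\leq\dots\leq\lambda_n$ are the eigenvalues of $\Ric_g$. In this section and the next, $C$ denotes a positive constant depending only on $n$, unless stated otherwise.

The first lemma refines the borderline case of \eqref{eq:GVW}. We use G\aa rding's theorem \cite{Garding}: $\Gamma_k\subset\mr^n$ is a convex cone on which $\sigma_k^{1/k}$ is concave. By symmetry, replacing some entries of a vector in $\Gamma_k$ by their mean keeps the vector in $\Gamma_k$ and does not decrease $\sigma_k$.

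\begin{lemma}\label{lem:algebra}
If $n=2k\geq4$ and $A_g\in\Gamma_k$, then $\lambda_1>0$ and
\begin{equation*}
\sigma_k(A_g)\leq C\lambda_1\lambda_2^{k-1}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $a_1\leq\dots\leq a_n$ be the eigenvalues of $A_g$ and let $J>0$ be their sum. Then $\lambda_i=(n-2)a_i+J$. Since $\sigma_2>0$, we have $|a_i|\leq J$.

Let $b$ be the mean of $a_2,\dots,a_n$. Then $0<b\leq J$ and $\lambda_1=(n-1)(a_1+b)$. As $\binom{n-1}{k}=\binom{n-1}{k-1}$,
\begin{equation*}
0<\sigma_k(A_g)\leq\sigma_k(a_1,b,\dots,b)=\binom{n-1}{k}b^{k-1}(a_1+b).
\end{equation*}
Thus $\lambda_1>0$ and $\sigma_k(A_g)\leq C\lambda_1J^{k-1}$.

It remains to show that $J\leq C\lambda_2$. The set $I=\{x:(x,x,1,\dots,1)\in\overline{\Gamma}_k\}$ is a closed interval containing $1$, and
\begin{equation*}
\sigma_k(x,x,1,\dots,1)=\frac1k\binom{n-2}{k-1}\left((k-1)(1+x^2)+2kx\right).
\end{equation*}
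At $x_0=-(k-1)/k=-(n-2)/n$, the last factor equals $(k-1)(x_0^2-1)<0$. Hence $I\subset[x_0+\delta,\infty)$ for some $\delta=\delta(n)>0$. Let $a$ be the mean of $a_1,a_2$ and let $b'\geq J/n$ be the mean of the other entries. Then $a/b'\in I$, so
\begin{equation*}
\lambda_2\geq\frac{\lambda_1+\lambda_2}{2}=na+(n-2)b'=nb'\left(\frac a{b'}-x_0\right)\geq\delta J.\qedhere
\end{equation*}
\end{proof}

From here to the end of Section \ref{sec:least}, $(M^n,g)$ is complete, $n\geq2$ and $\Ric_g\geq0$. Set $\Box=\partial_t-\Delta_g$, and let $p_t(x,y)$ and $P_t$ be the heat kernel and the heat semigroup. We need the following published facts.

\begin{enumerate}
\item[(H1)] (Li--Yau \cite{LY}.) One has $P_t1=1$, the function $t^{n/2}p_t(x,y)$ is nondecreasing in $t$, and
\begin{equation*}
\frac{C^{-1}}{V(x,\sqrt t)}e^{-d(x,y)^2/3t}\leq p_t(x,y)\leq\frac{C}{V(x,\sqrt t)}e^{-d(x,y)^2/5t}.
\end{equation*}
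\item[(H2)] (\cite[Theorem 4.7.2]{BGL}.) For $f\in C_c^\infty(M)$, one has $2t|\nabla P_tf|^2\leq P_t(f^2)$.
\item[(H3)] (Souplet--Zhang \cite[Theorem 1.1]{SZ}.) If $\Box u=0$ and $0<u\leq K$ on $B(x_0,\rho)\times[t_0-\tau,t_0]$, then on $B(x_0,\rho/2)\times[t_0-\tau/2,t_0]$,
\begin{equation*}
|\nabla\log u|\leq C\left(\rho^{-1}+\tau^{-1/2}\right)\left(1+\log(K/u)\right).
\end{equation*}
\end{enumerate}

We use the maximum principle in the following standard form.

\begin{lemma}\label{lem:max}
Let $u$ be smooth and bounded above on $M\times[a,T]$. If $\Box u\leq f$ with $f$ bounded and continuous, then
\begin{equation*}
u(x,T)\leq\sup_Mu(\cdot,a)+\int_a^T\left(P_{T-t}f(\cdot,t)\right)(x)\ud t.
\end{equation*}
\end{lemma}

\begin{proof}
The diffusion $X_s$ generated by $\Delta_g$ and started at $x$ does not explode, because $P_t1=1$. By It\^o's formula,
\begin{equation*}
Y_s=u(X_s,T-s)+\int_0^sf(X_\tau,T-\tau)\ud\tau
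\end{equation*}
is a local submartingale. It is bounded above, so Fatou's lemma gives $Y_0\leq\mathbb E\,Y_{T-a}$.
\end{proof}

Define the entropy and the normalized Fisher tensor by
\begin{equation*}
S(x,t)=-\int_Mp\log p\ud y,\qquad G(x,t)=2t\int_M\frac{\nabla p\otimes\nabla p}{p}\ud y,
\end{equation*}
where $p=p_t(x,y)$. All spatial derivatives are taken in $x$, so $G(x,t)$ is a symmetric form on $T_xM$.

\begin{lemma}\label{lem:Fisher}
Both $S$ and $G$ are smooth on $M\times(0,\infty)$, and
\begin{gather}
0\leq G\leq g,\qquad \left|S(x,t)-\log V(x,\sqrt t)\right|\leq C,\label{eq:bounds}\\
\Box(2S)=\frac{\tr G}{t},\label{eq:S}\\
\Box\tr G\leq\frac{\tr G-|G|^2}{t}-2\langle\Ric_g,G\rangle.\label{eq:G}
\end{gather}
\end{lemma}

\begin{proof}
We first justify differentiation under the integral sign. Let $(x,t)$ range over a compact set. In this paragraph the constants may depend on that set, on $\varepsilon$ and on the order of differentiation, but not on $y$. By (H1), $p\leq K$ on a neighborhood of the set. Interior parabolic estimates then bound all derivatives of $p$. By (H3), the function $w=1+\log(K/p)$ satisfies $|\nabla\log w|\leq C$. Hence for every $\varepsilon>0$ there is $\delta>0$ such that
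\begin{equation*}
\sup_{B(x,\delta)}p_t(\cdot,y)\leq Cp_t(x,y)^{1-\varepsilon}.
\end{equation*}
Interpolating on $B(x,\delta)$ between this bound and a $C^m$ bound with $m$ large, we get $|\nabla^jp|\leq Cp^{1-2\varepsilon}$. The heat equation gives the same bound for time derivatives. So every derivative of $p$, of $p\log p$ and of $\nabla p\otimes\nabla p/p$ is at most $Cp^{1/2}$. By (H1) and Bishop's inequality, this has an integrable majorant in $y$.

Put $l=\log p$. For a unit vector $v\in T_xM$ and $f\in C_c^\infty(M)$, (H2) gives
\begin{equation*}
2t\left(\int_Mf\,(\partial_vl)\,p\ud y\right)^2\leq\int_Mf^2p\ud y.
\end{equation*}
By duality in $L^2(p\ud y)$, we obtain $G(v,v)\leq1$. Next, (H1) gives
\begin{equation*}
-C\leq-l-\log V(x,\sqrt t)\leq C+\frac{d(x,y)^2}{3t},
\end{equation*}
and $\int d(x,y)^2p\ud y\leq Ct$ by (H1) and volume doubling. This proves \eqref{eq:bounds}.

The chain rule and Bochner's formula give
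\begin{equation*}
\Box(-p\log p)=\frac{|\nabla p|^2}{p},\qquad
\Box\frac{|\nabla p|^2}{p}=-2p\left(|\nabla^2l|^2+\Ric_g(\nabla l,\nabla l)\right).
\end{equation*}
Integrating the first identity in $y$ yields \eqref{eq:S}. Since $\int p\ud y=1$ for every $x$,
\begin{equation*}
\int_Mp\,\nabla^2l\ud y=\int_M\left(\nabla^2p-\frac{\nabla p\otimes\nabla p}{p}\right)\ud y=-\frac{G}{2t}.
\end{equation*}
By the Cauchy--Schwarz inequality, $\int p|\nabla^2l|^2\ud y\geq|G|^2/4t^2$. The second identity therefore integrates to
\begin{equation*}
\Box\frac{\tr G}{2t}\leq-\frac{|G|^2}{2t^2}-\frac{\langle\Ric_g,G\rangle}{t},
\end{equation*}
which is \eqref{eq:G}.
\end{proof}

\section{The Ricci determinant controls the volume}\label{sec:volume}

Roughly speaking, the next estimate says that a ball of radius $s$ has at most the volume of a box with sides $\min\{s,\lambda_i^{-1/2}\}$. The eigenvalues and eigenvectors may vary arbitrarily from point to point.

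\begin{prop}\label{prop:volume}
For all $x\in M^n$ and $s>0$,
\begin{equation}\label{eq:volume}
\int_M\log\det\left(g+s^2\Ric_g\right)(y)\;p_{s^2}(x,y)\ud y\leq2\log\frac{s^n}{V(x,s)}+C(n).
\end{equation}
\end{prop}

\begin{proof}
Set $T=s^2$ and
\begin{equation*}
u=2S+\tr G-n\log t,\qquad\psi_t=\sum_{i=1}^n(1-t\lambda_i)_+^2\in[0,n].
\end{equation*}
By \eqref{eq:bounds} and Bishop's inequality, $u\leq C$. Add \eqref{eq:S} and \eqref{eq:G}, and work in an orthonormal eigenbasis of $\Ric_g$. Since $G_{ii}\geq0$,
\begin{align*}
t\,\Box(2S+\tr G)&\leq2\tr G-|G|^2-2t\langle\Ric_g,G\rangle\\
&\leq\sum_{i=1}^n\left(2(1-t\lambda_i)G_{ii}-G_{ii}^2\right)\leq\psi_t.
\end{align*}
Thus $\Box u\leq(\psi_t-n)/t\le 0$. Apply Lemma \ref{lem:max} on $[a,T]$ with $0<a<T/2$, and discard the nonpositive contribution of $[T/2,T]$. This gives
\begin{equation*}
u(x,T)\leq C+\int_a^{T/2}\left(P_{T-t}\psi_t(x)-n\right)\frac{\mathrm dt}{t}.
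\end{equation*}
For $t\leq T/2$, the monotonicity in (H1) yields
\begin{equation*}
P_{T-t}\psi_t\leq\left(\frac T{T-t}\right)^{n/2}P_T\psi_t\leq P_T\psi_t+\frac{Ct}{T}.
\end{equation*}
Letting $a\to0$ and using Tonelli's theorem, we find
\begin{equation}\label{eq:u}
u(x,T)\leq C-P_T\left(\int_0^{T/2}(n-\psi_t)\frac{\mathrm dt}t\right)(x).
\end{equation}
For $0\leq z\leq1$ one has $(1-z)^2(1+2z)=1-3z^2+2z^3\leq1$. So $1-(1-z)_+^2\geq2z/(1+2z)$ for all $z\geq0$, and
\begin{equation*}
\int_0^{T/2}(n-\psi_t)\frac{\mathrm dt}t\geq\sum_{i=1}^n\int_0^{T/2}\frac{2\lambda_i\ud t}{1+2t\lambda_i}=\sum_{i=1}^n\log(1+T\lambda_i).
\end{equation*}
Finally, $u(x,T)\geq2\log(V(x,s)/s^n)-C$ by \eqref{eq:bounds}. Inserting the last two estimates into \eqref{eq:u} proves \eqref{eq:volume}.
\end{proof}

\section{The least Ricci eigenvalue at infinity}\label{sec:least}

In this section $M^n$ is noncompact, and $V(s)=V(o,s)$. The positive constants $c,C$ may now depend on $(M,g,o)$. By the theorem of Calabi and Yau \cite{Yau},
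\begin{equation}\label{eq:linear}
V(s)\geq cs\qquad\text{for }s\geq1.
\end{equation}
Together with Proposition \ref{prop:volume}, this already rules out a constant positive lower bound for $\det\Ric_g$. To reach the optimal decay, we need two estimates on $\lambda_1$.

In polar coordinates about a point, write $\gamma_\theta$ for the radial geodesics, $\operatorname{cut}(\theta)$ for their cut times, and $\Theta(t,\theta)\ud t\ud\theta$ for the volume element. Before the cut time, Bishop's inequality states that $\Theta/t^{n-1}$ is nonincreasing and
\begin{equation}\label{eq:Bishop}
\partial_t^2\,\Theta^{\frac1{n-1}}\leq-\frac{\lambda_1}{n-1}\,\Theta^{\frac1{n-1}}.
\end{equation}
Let $\nu_s$ denote the probability measure $p_{s^2}(o,y)\ud y$.

\begin{lemma}\label{lem:upper}
For every $s>0$, one has $\int_M(r^2\lambda_1)^{1/4}\ud\nu_s\leq C$.
\end{lemma}

\begin{proof}
Use polar coordinates about $o$. Fix $\rho>0$ and a direction $\theta$ for which $b:=\min\{\rho,\operatorname{cut}(\theta)\}>\rho/2$. The second variation formula along $\gamma_\theta$ gives $\int_0^b\lambda_1\sin^2(\pi t/b)\ud t\leq C/b$. By H\"older's inequality,
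\begin{equation*}
\int_0^b\lambda_1^{1/4}\ud t\leq\left(\frac Cb\right)^{1/4}\left(\int_0^b\sin^{-2/3}(\pi t/b)\ud t\right)^{3/4}\leq Cb^{1/2}.
\end{equation*}
Also $\Theta(t,\theta)\leq4^{n-1}\Theta(\tau,\theta)$ whenever $\rho/4\leq\tau\leq\rho/2\leq t<b$. Hence
\begin{equation*}
\int_{\rho/2}^b(t^2\lambda_1)^{1/4}\,\Theta\ud t\leq C\rho\min_{[\rho/4,\rho/2]}\Theta(\cdot,\theta)\leq C\int_{\rho/4}^{\rho/2}\Theta\ud t.
\end{equation*}
Integrate in $\theta$, and add the resulting inequalities for $\rho,\rho/2,\rho/4,\dots$. We obtain
\begin{equation*}
\int_{B(o,\rho)}(r^2\lambda_1)^{1/4}\ud y\leq CV(\rho).
\end{equation*}
Take $\rho=2^js$ with $j\geq0$. Since $V(2^js)\leq2^{jn}V(s)$, the lemma follows by summing against the upper bound in (H1).
\end{proof}

When the volume grows linearly, $r^2\lambda_1$ is in fact small on a definite fraction of some large balls.

\begin{lemma}\label{lem:small}
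Suppose that $V(s)\leq Cs$ for all large $s$. Then there is $\delta>0$ with the following property. For every $\varepsilon>0$ there are arbitrarily large $s$ such that
\begin{equation*}
\nu_s\left(\left\{r\geq s/2,\ r^2\lambda_1\leq\varepsilon\right\}\right)\geq\delta.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\rho$ be large, put $\ell=8\rho$, and use polar coordinates about a point $z$ with $d(o,z)=\ell+1$. All constants below are independent of $\rho$ and $\varepsilon$.

Let $E$ be the set of directions $\theta$ for which $\gamma_\theta$ meets $B(o,1)$ before its cut time. Such a meeting occurs at a time in $(\ell,\ell+2)$. So for $\theta\in E$ we have $\operatorname{cut}(\theta)>\ell$ and $\gamma_\theta(\ell)\in B(o,3)$. Give $E$ the measure $\mathrm d\mu=\Theta(\ell,\theta)\ud\theta$. The monotonicity of $\Theta/t^{n-1}$ shows that
\begin{equation}\label{eq:mass}
V(1)\leq2^n\mu(E).
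\end{equation}
For $\theta\in E$ and $0\leq\tau<\ell$, set
\begin{equation*}
\Phi(\tau,\theta)=\gamma_\theta(\ell-\tau),\qquad
h(\tau,\theta)=\left(\frac{\Theta(\ell-\tau,\theta)}{\Theta(\ell,\theta)}\right)^{\frac1{n-1}},\qquad\Lambda=\lambda_1\circ\Phi.
\end{equation*}
The map $\Phi$ is injective, it pulls the volume element back to $h^{n-1}\ud\tau\ud\mu$, and $|r\circ\Phi-\tau|<3$.

By \eqref{eq:Bishop}, $h$ is concave in $\tau$. It is positive on $[0,\ell)$ and $h(0)=1$. Therefore $h(\tau)\geq1-\tau/\ell$ and $h'(\tau)\geq-h(\tau)/(\ell-\tau)$. On $[0,2\rho]$ this gives
\begin{equation*}
h\geq\frac34,\qquad\tau h'\geq-\frac h3.
\end{equation*}
For $\rho\leq\tau\leq2\rho$, it follows from \eqref{eq:Bishop} that
\begin{equation*}
\frac43h(\tau)\geq h(\tau)-h(0)-\tau h'(\tau)=-\int_0^\tau th''(t)\ud t\geq\frac{3}{4(n-1)}\int_0^\rho t\Lambda\ud t.
\end{equation*}
Integrate over $[\rho,2\rho]\times E$ and use $h\leq Ch^{n-1}$. The result is
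\begin{equation*}
\int_E\int_0^\rho t\Lambda\ud t\ud\mu\leq\frac{CV(2\rho+3)}{\rho}\leq C.
\end{equation*}
The interval $[\sqrt\rho,\rho]$ contains at least $c\log\rho$ nonoverlapping intervals of the form $[s,2s]$. For one of them,
\begin{equation*}
\int_E\int_s^{2s}s\Lambda\ud t\ud\mu\leq\frac C{\log\rho}.
\end{equation*}
By Chebyshev's inequality, the part of $[s,2s]\times E$ where $9s^2\Lambda>\varepsilon$ has measure at most $Cs/(\varepsilon\log\rho)$. In view of \eqref{eq:mass}, the remaining part has measure at least $cs$ once $\rho$ is large. Its image under $\Phi$ has volume at least $cs$. On this image, $s/2\leq r\leq3s$ and $r^2\lambda_1\leq\varepsilon$. By (H1), the density of $\nu_s$ there is at least $c/V(s)\geq c/s$, which completes the proof.
\end{proof}

We now combine these lemmas with Proposition \ref{prop:volume}.

\begin{prop}\label{prop:infinity}
Let $(M^n,g)$ be complete and noncompact, with $\Ric_g\geq0$. Then for every $q>0$,
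\begin{equation*}
\liminf_{r\to\infty}\,(r^2\lambda_1)^q\,\lambda_2\cdots\lambda_n=0.
\end{equation*}
\end{prop}

\begin{proof}
Suppose instead that $(r^2\lambda_1)^q\lambda_2\cdots\lambda_n\geq c_0>0$ outside a compact set $K$. The constants may now depend also on $q$, $c_0$ and $K$. On $M\setminus K$,
\begin{align*}
\log\det\left(g+s^2\Ric_g\right)&\geq\sum_{i=2}^n\log(s^2\lambda_i)\\
&\geq2(n-1)\log s+\log c_0-q\log(r^2\lambda_1).
\end{align*}
On $K$ the left-hand side is nonnegative. By (H1) and \eqref{eq:linear}, $\nu_s(K)\leq C/s$, so $\nu_s(K)\log s\leq C$ for $s\geq1$. Proposition \ref{prop:volume} therefore gives
\begin{equation*}
2\log\frac{V(s)}s-q\int_{M\setminus K}\log(r^2\lambda_1)\ud\nu_s\leq C\qquad\text{for }s\geq1.
\end{equation*}
Write $\log=\log_+-\log_-$ for the decomposition into positive and negative parts. Since $\log_+z\leq4z^{1/4}$, Lemma \ref{lem:upper} bounds the integral of $\log_+(r^2\lambda_1)$. Thus
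\begin{equation}\label{eq:final}
2\log\frac{V(s)}s+q\int_{M\setminus K}\log_-(r^2\lambda_1)\ud\nu_s\leq C\qquad\text{for }s\geq1.
\end{equation}
The integral is nonnegative, so $V(s)\leq Cs$ and Lemma \ref{lem:small} applies. Given $0<\varepsilon<1$, choose $s$ as in that lemma and so large that $K\subset B(o,s/2)$. Then \eqref{eq:final} and \eqref{eq:linear} yield
\begin{equation*}
q\delta\log(1/\varepsilon)\leq C.
\end{equation*}
Here $\delta$ and $C$ do not depend on $\varepsilon$, and we reach a contradiction as $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorems \ref{thm:sigma}, \ref{thm:det} and \ref{thm:Q}}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem \ref{thm:sigma}]
By Lemma \ref{lem:algebra}, $\Ric_g>0$, and $r^2\lambda_1\lambda_2^{k-1}$ has a positive lower bound on $\{r\geq1\}$. With $q=(n-1)/(k-1)$,
\begin{equation*}
(r^2\lambda_1)^q\lambda_2\cdots\lambda_n\geq\left(r^2\lambda_1\lambda_2^{k-1}\right)^q.
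\end{equation*}
By Proposition \ref{prop:infinity}, $M^n$ must be compact.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:det}]
Compactness follows from Proposition \ref{prop:infinity} with $q=1$. If $\det\Ric_g\geq1$, the left-hand side of \eqref{eq:volume} is at least $2n\log s$. Hence $V(x,s)\leq C(n)$ for every $s$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:Q}]
All constants in this proof depend only on $n$. Put $\lambda=\lambda_{n-2}$, the third largest Ricci eigenvalue. The hypothesis gives no pointwise positive lower bound for $\lambda$. Following \cite[Lemma 2.1]{JLW}, we read it instead as a differential inequality for $R_g$ with a Ricci eigenvalue as potential.

Let $m=\lambda_1+\dots+\lambda_{n-2}\leq(n-2)\lambda$. Then
\begin{equation*}
|\Ric_g|^2\geq\frac{(R_g-m)^2}{2}\geq\frac{R_g^2}2-(n-2)\lambda R_g.
\end{equation*}
The numbers $\kappa_5,\dots,\kappa_8$ equal $\frac{89}{256},\frac{19}{50},\frac{27}{64},\frac{23}{49}$, and all are less than $\frac12$. So \eqref{eq:Q} and $Q_g\geq1$ give constants $a,b>0$ such that
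\begin{equation*}
-\Delta_gR_g\geq a(1+R_g^2)-b\lambda R_g.
\end{equation*}
Define
\begin{equation*}
\zeta=\frac{b+\arctan R_g}{a},\qquad\text{so that}\qquad\frac ba\leq\zeta\leq Z:=\frac{b+2}{a}.
\end{equation*}
Since $\arctan$ is increasing and concave on $[0,\infty)$,
\begin{equation}\label{eq:zeta}
-\Delta_g\zeta\geq\frac{-\Delta_gR_g}{a(1+R_g^2)}\geq1-\frac{b\lambda}{2a}\geq1-2\lambda\zeta.
\end{equation}

We use $\zeta$ as a barrier for $f=\tr G-(n-3)\leq3$. Because $0\leq G\leq g$, we have $\tr G-|G|^2\leq n/4$ and, in an orthonormal eigenbasis of $\Ric_g$,
\begin{equation*}
\langle\Ric_g,G\rangle\geq\lambda\sum_{i=n-2}^nG_{ii}\geq\lambda f.
\end{equation*}
Hence \eqref{eq:G} implies
\begin{equation*}
(\Box+2\lambda)f\leq\frac n{4t}.
\end{equation*}
Set $t_0=2Z$ and $L=\max\{n/2,\,3at_0/b\}$. For $t\geq t_0$, \eqref{eq:zeta} gives
\begin{equation*}
(\Box+2\lambda)\frac{L\zeta}t\geq\frac Lt-\frac{LZ}{t^2}\geq\frac n{4t}.
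\end{equation*}
The bounded function $w=f-L\zeta/t$ thus satisfies $\Box w\leq-2\lambda w$ for $t\geq t_0$, and $w(\cdot,t_0)\leq0$. Let $\chi$ be a smooth convex nondecreasing function that vanishes exactly on $(-\infty,0]$. Then $\Box\chi(w)\leq-2\lambda w\chi'(w)\leq0$, and Lemma \ref{lem:max} shows that $w\leq0$. Consequently, by \eqref{eq:S},
\begin{equation*}
\Box(2S)\leq\frac{n-3}t+\frac{LZ}{t^2}\qquad\text{for }t\geq t_0.
\end{equation*}
By \eqref{eq:bounds} and Bishop's inequality, $S\leq\frac n2\log t+C$. So Lemma \ref{lem:max} applies once more and gives
\begin{equation*}
2S(x,t)\leq(n-3)\log t+C\qquad\text{for }t\geq t_0.
\end{equation*}
By \eqref{eq:bounds}, this is the required volume bound for $s^2\geq t_0$. For $s^2\leq t_0$ it follows from Bishop's inequality.
\end{proof}

\section{Further discussions}\label{sec:further}

Consider a rotationally symmetric metric $\mathrm dr^2+\varphi(r)^2g_{\ms^{n-1}}$, and set
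\begin{equation*}
K_1=-\frac{\varphi''}{\varphi},\qquad K_2=\frac{1-(\varphi')^2}{\varphi^2}.
\end{equation*}
Then
\begin{equation}\label{eq:warped-det}
\det\Ric_g=(n-1)K_1\left(K_1+(n-2)K_2\right)^{n-1}.
\end{equation}
For $n\geq3$, the Schouten tensor has the eigenvalue $K_1-K_2/2$ once and the eigenvalue $K_2/2$ with multiplicity $n-1$. Hence
\begin{equation}\label{eq:warped}
\sigma_j(A_g)=\binom{n-1}{j-1}\left(\frac{K_2}2\right)^{j-1}\left(K_1+\frac{n-2j}{2j}K_2\right).
\end{equation}
In particular, $A_g\in\Gamma_{n/2}$ whenever $n\geq4$ is even and $K_1,K_2>0$.

\begin{example}\label{ex:decay}
Let $n\geq3$ and $\varepsilon>0$, and take
\begin{equation*}
\varphi(r)=\int_0^r(1+t^2)^{-(1+\varepsilon)/2}\ud t.
\end{equation*}
This defines a smooth complete metric on $\mr^n$ with $K_1,K_2>0$. At infinity, $K_2$ tends to a positive constant and $K_1$ is comparable to $r^{-2-\varepsilon}$. By \eqref{eq:warped-det} and \eqref{eq:warped}, both $\det\Ric_g$ and, for even $n$, $\sigma_{n/2}(A_g)$ are bounded below by $c(1+r)^{-2-\varepsilon}$. So the exponent $2$ is optimal in Theorem \ref{thm:sigma}, and in Theorem \ref{thm:det} for every $n\geq3$.
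\end{example}

\begin{example}\label{ex:long}
As with $Q$-curvature in \cite[Example 6.1]{JLW}, thin ellipsoids rule out a diameter bound. Let $n\geq3$, and consider the ellipsoid in $\mr^{n+1}$ with one semi-axis $L$ and $n$ semi-axes $\delta<L$. It has $K_1\geq L^{-2}$ and $K_2\geq\delta^{-2}$. Therefore
\begin{equation*}
\det\Ric_g\geq c(n)L^{-2}\delta^{2-2n},\qquad\sigma_{n/2}(A_g)\geq c(n)L^{-2}\delta^{2-n},
\end{equation*}
the latter for even $n$. For any $L$, both quantities exceed $1$ when $\delta$ is small, while the diameter is at least $2L$.
\end{example}

Together with \eqref{eq:GVW} and the cylinder, Theorem \ref{thm:sigma} shows that, for $n\geq3$, condition \eqref{eq:basic} forces a complete manifold to be compact exactly when $k\geq n/2$.

Theorem \ref{thm:Q} is only a partial contribution to Li's question. Its proof uses $\Ric_g\geq0$ in an essential way, through the bound $G\leq g$, and it says nothing about metrics that merely have positive scalar curvature and positive $Q$-curvature.

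\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, Analysis and geometry of Markov diffusion operators, Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem{Bamler} R. Bamler, Entropy and heat kernel bounds on a Ricci flow background, arXiv:2008.07093.

\bibitem{Calabi} E. Calabi, On Ricci curvature and geodesics, Duke Math. J. 34 (1967), 667--676.

\bibitem{CGY} S.-Y. A. Chang, M. Gursky, P. Yang, An equation of Monge-Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature, Ann. of Math. (2) 155 (2002), 709--787.

\bibitem{CHY} S.-Y. A. Chang, F. Hang, P. Yang, On a class of locally conformally flat manifolds, Int. Math. Res. Not. (2004), no. 4, 185--209.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. 17 (1982), 15--53.

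\bibitem{Garding} L. G\aa rding, An inequality for hyperbolic polynomials, J. Math. Mech. 8 (1959), 957--965.

\bibitem{Gon} M. d. M. Gonz\'alez, Singular sets of a class of locally conformally flat manifolds, Duke Math. J. 129 (2005), 551--572.

\bibitem{Gromov} M. Gromov, Large Riemannian manifolds, Lecture Notes in Math. 1201, Springer, 1986, 108--121.

\bibitem{GVW} P. Guan, J. Viaclovsky, G. Wang, Some properties of the Schouten tensor and applications to conformal geometry, Trans. Amer. Math. Soc. 355 (2003), 925--933.

\bibitem{JLW} X. Jiang, M. Li, Z. Wang, Bonnet-Myers type theorems for $Q$-curvature on four-manifolds, arXiv:2607.25343.

\bibitem{Li} M. Li, Fundamental group and $Q$-curvature on open four-manifolds, arXiv:2611.19234.

\bibitem{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986), 153--201.

\bibitem{Milnor} J. Milnor, A note on curvature and fundamental group, J. Differential Geom. 2 (1968), 1--7.

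\bibitem{Myers} S. Myers, Riemannian manifolds with positive mean curvature, Duke Math. J. 8 (1941), 401--404.

\bibitem{Ni} L. Ni, The entropy formula for linear heat equation, J. Geom. Anal. 14 (2004), 87--100.

\bibitem{Perelman} G. Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159.

\bibitem{SZ} P. Souplet, Q. S. Zhang, Sharp gradient estimate and Yau's Liouville theorem for the heat equation on noncompact manifolds, Bull. London Math. Soc. 38 (2006), 1045--1053.

\bibitem{V} J. Viaclovsky, Conformal geometry, contact geometry, and the calculus of variations, Duke Math. J. 101 (2000), 283--316.

\bibitem{Yau} S.-T. Yau, Some function-theoretic properties of complete Riemannian manifold and their applications to geometry, Indiana Univ. Math. J. 25 (1976), 659--670.

\end{thebibliography}
\end{document}
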